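\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\hh}{\mathfrak h}
\newcommand{\rr}{\mathbf r}
\newcommand{\RR}{\mathbf R}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Resonance widths for $H_2^+$-like molecules]{Sharp resonance widths for the Stark effect on $H_2^+$-like molecules}
\author{Claude}
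\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the resonances of a one-electron diatomic molecule with Coulomb
interactions in a coaxial field, in the Born--Oppenheimer limit. Two scalar
differential equations give all the resonances, with exponentially small error,
in a fixed complex neighborhood of an energy interval that may contain the
bottoms of both wells and the top of the barrier. The widths attached to the
first electronic level obey Gamow's formula, prefactor included, from the bottom
of the well to the top of the barrier. Those attached to the second level are
exponentially smaller, and a sum rule holds when the two families collide.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the metastable states of the Hamiltonian
\begin{equation}\label{H}
\begin{gathered}
H=-h^2\Delta_\RR+\frac1R+H_e(\RR),\qquad R=|\RR|,\\
H_e(\RR)=-\Delta_\rr-\frac1{|\rr-\frac12\RR|}-\frac1{|\rr+\frac12\RR|}
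+\chi\Big(\frac{\RR\cdot\rr}R\Big).
\end{gathered}
\end{equation}
Here $\RR\in\R^3$ joins the nuclei, $\rr\in\R^3$ is the position of the
electron, $h^{-2}$ is the nuclear mass, and $\chi$ is the potential of a field
directed along the molecule. The two lowest eigenvalues of $H_e+1/R$ are the
effective potentials $W_1(R)<W_2(R)$. Each has a well, with bottom $m_j$. The
first well is separated from the dissociation region by a barrier of height
$M_1$.

This problem was studied by Grecchi, Kova\v r\'\i k, Martinez, Sacchetti and
Sordoni \cite[Theorem 7.1]{GKMSS}. They take zero total angular momentum, real
parts in $[m_1,m_2+\alpha]$ with $\alpha$ small, and imaginary parts at most
$C^{-1}h|\log h|$. They locate these resonances within $\Oo(h^2)$ of the
Dirichlet eigenvalues of $P_j=-h^2\partial_R^2+W_j$. They also observe that the
widths are exponentially small, with no explicit rate, and they leave open
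whether the widths vanish.

We prove the following (see Theorem \ref{main}), for any fixed total angular
momentum and any compact interval $I$ of energies at which the first channel is
open, the second is closed, and the third level is out of reach.
\begin{itemize}
\item In a complex neighborhood of $I$ independent of $h$, the resonances are
given, with multiplicity and with error $\Oo(e^{-c/h})$, by two uncoupled scalar
equations $h^2y''=Q_jy$.
\item For the first family, the scalar equation also gives the width with
\emph{relative} error $\Oo(e^{-c/h})$. Below the top of the barrier this yields
\[
\im\rho_k=-\frac{h f_k}{2T}\,e^{-2S/h}\,(1+\Oo(h)),\qquad
f_k=\frac{\sqrt{2\pi}}{k!}\Big(\frac{k+\frac12}{e}\Big)^{k+\frac12},
\]
uniformly in $k\ge0$, where $T$ is the classical period and $S$ is the action
across the barrier. A companion formula holds through the top of the barrier.
\item The widths of the second family are $\Oo(e^{-(2S+c)/h})$, and
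$\Oo(e^{-c/h})$ above the barrier.
\item The last two statements exclude exponentially close pairs formed by one
resonance of each family. For such a pair, the two widths add up to the width
given by the first equation.
\end{itemize}
In particular there are no embedded eigenvalues in $I$ below $m_2$. We do not
obtain a lower bound for the widths of the second family.

The Born--Oppenheimer reduction with Coulomb singularities rests on the
distortions of Hunziker \cite{Hu}; see \cite{KMSW} for bound states and
\cite{MM} for resonances. The closest later work is by Martinez and Sordoni
\cite{MS}. They reduce a general diatomic Hamiltonian to a pseudodifferential
system, study its action on exponential weights and WKB functions, and deduce
estimates on widths in several geometries. We claim no novelty for the exponent
$2S$ when only one level is accessible. What is new here, to our knowledge, is
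the exponential accuracy, the asymptotics of the widths over the whole range, and
the separation of two families that share the same energies. For widths in smooth
models with several levels, in other geometries, see \cite{Ma,GM,FMW,As}.

For scalar Schr\"odinger operators, width formulas are classical. We refer to
\cite{HS} for the bottom of a well, to \cite{Se} for excited states in dimension
one, and to \cite{Co,FR} for barrier tops. The factor $f_k$ goes back to
\cite{Fu}. We derive the scalar formulas again because $Q_j$ depends on $h$ and on
the energy, and because we need uniform errors. Our construction of $Q_j$ uses
Neishtadt's iteration on shrinking complex domains \cite{Nei}. It is a stationary
relative of the exponentially accurate expansions of \cite{Nen,HJ,HT}. As in
\cite{HS}, widths are extracted from Green's formula.

Section 2 describes the model. Section 3 constructs the scalar equations and
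defines the resonances, and Section 4 analyzes these equations. Section 5
compares their poles with the resonances, and Section 6 compares the widths.
The main result is stated in Section 7.

\subsection{Notations}
\begin{itemize}
\item[-] $(\cdot,\cdot)$ is the bilinear pairing in the electronic variables,
and $\langle\cdot,\cdot\rangle$ denotes Hermitian products;
\item[-] $[y_1,y_2]=h(y_1y_2'-y_1'y_2)$ is the semiclassical Wronskian;
\item[-] $[1]$ is a factor $1+\Oo(h)$, holomorphic in the energy whenever the
other terms of the formula are;
\item[-] Sobolev norms in the variable $R$ are defined with $h\partial_R$;
\item[-] $c,C$ are positive constants independent of $h$, $j\in\{1,2\}$, and
$\N=\{0,1,\dots\}$.
\end{itemize}

\section{The model}

\subsection{The three-body problem}

{\bf Hypothesis 1.} {\it The function $\chi$ is real on $\R$. It is holomorphic
and bounded on $\{|\im x|<c(1+|\re x|)\}$ for some $c>0$.}

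\begin{remark}\rm
The statement in \cite{GKMSS} mentions only a strip and a lower bound. However,
the distortion used there dilates $\rr$ at infinity, and the operators have
domain $H^2$. Hypothesis 1 makes explicit the conditions under which we use this
setting. It holds for the potential $\nu x(1+x^2/d^2)^{-1/2}$ of that paper.
\end{remark}

Fix $J\in\N$, and let $D_J$ be the real orthogonal irreducible representation of
$SO(3)$ of dimension $2J+1$. The part of $H$ with total angular momentum $J$
consists of $2J+1$ copies of its action on the functions
$\psi:\R^6\to\C^{2J+1}$ such that $\psi(O\RR,O\rr)=D_J(O)\psi(\RR,\rr)$. We
work with one copy. The case of \cite{GKMSS} is $J=0$.

Let $\ee=(0,0,1)$, and let $X=(X_1,X_2,X_3)$ be the real generators of the action
$f\mapsto D_J(O)f(O^{-1}\,\cdot)$. Let $\hh^s\subset H^s(\R^3;\C^{2J+1})$ be the
subspace fixed by the rotations around $\ee$, and put $\hh=\hh^0$. The unitary map
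$\psi\mapsto\Psi(R)=\sqrt{4\pi}\,R\,\psi(R\ee,\cdot)$ transforms $H$ into
\[
H=-h^2\mathcal D+A(R),\qquad \mathcal D=\partial_R^2-R^{-2}X^*X,\qquad
A(R)=H_e(R\ee)+\frac1R,
\]
acting on $L^2(\R_+;\hh)$. Its form domain $\Q$ consists of the functions with
$\Psi(0)=0$ and finite norm
\[
\|\Psi\|_\Q^2=\int_0^\infty\Big(\|h\Psi'\|^2+\frac{h^2}{R^2}\|X\Psi\|^2
+\|\Psi\|_{\hh^1}^2+\frac1R\|\Psi\|^2\Big)dR .
\]

\subsection{Effective potentials}

{\bf Hypothesis 2.} {\it The spectrum of $H_e(R\ee)$ on $L^2(\R^3)$ starts with
two simple eigenvalues $\E_1(R)<\E_2(R)$, which have limits
$\E_1^\infty<\E_2^\infty$ as $R\to\infty$. The bottom $\E_3(R)$ of the remaining
spectrum satisfies $\inf(\E_3-\E_2)>0$.}

\smallskip
We put $W_j=\E_j+1/R$, also for $j=3$. A simple eigenfunction is axially
symmetric. Hence $W_1(R)$ and $W_2(R)$ are simple eigenvalues of $A(R)$ on $\hh$.
We choose real normalized eigenvectors $\psi_j(R)$, continuous in $R$, and we let
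$\mathcal R_j=(A-W_j)^{-1}(1-(\cdot,\psi_j)\psi_j)$ be the reduced resolvent. We
fix an interval
\[
I=[E_-,E_+],\qquad \E_1^\infty<E_-<E_+<\min\{\E_2^\infty,\ \inf W_3\}.
\]

{\bf Hypothesis 3.} {\it The potential $W_j$ has a nondegenerate local minimum
$m_j$ at $R_{j,m}$, and $W_1$ has a nondegenerate local maximum $M_1$ at
$R_{1,M}>\max_jR_{j,m}$. There is no other critical point of $W_1$ in
$(0,R_{1,M})\cup\{W_1\ge E_-\}$, and no other critical point of $W_2$ in
$(0,R_{2,m})\cup\{W_2\le E_+\}$.}

\smallskip
This is the configuration of \cite{GKMSS}, where $\E_1^\infty<m_1<m_2<M_1$ and
$I$ can be taken to contain $[m_1,m_2+\alpha]$.

\subsection{Classical quantities}

Let $\tau_-\le\tau_+$ be the turning points of the well of $W_j$ at energy $E$.
For $E<M_1$, let $\tau_e>R_{1,M}$ be the exit point, where $W_1(\tau_e)=E$. We set
\[
\A_j(E)=2\int_{\tau_-}^{\tau_+}\!\sqrt{E-W_j}\,dR,\qquad T=\A_1',\qquad
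S(E)=\int_{\tau_+}^{\tau_e}\!\sqrt{W_1-E}\,dR,
\]
where $S$ refers to the well of $W_1$. We define $E_{j,k}$ by
$\A_j(E_{j,k})=2\pi(k+\frac12)h$, $k\in\N$. By Lemma \ref{normal} below, $S$
continues analytically through $M_1$, and it is negative to the right of $M_1$.
We put $S_+(E)=S(E)$ for $E<M_1$ and $S_+(E)=0$ for $E\ge M_1$.

\section{Analytic distortion and decoupling of the operator}

\subsection{Analytic sections}

Since $\E_1$ is bounded below, we can fix $R_->0$ with $W_1\ge E_++2$ on
$(0,3R_-]$. On $[R_-/2,\infty)$ the gaps between $W_1$, $W_2$ and $W_3$ are
bounded below.

Let $g=g_0\ee$, where $g_0\in C_0^\infty(\R^3;\R)$ is axially symmetric, is
supported in $\{|y_3|>\frac14\}$, and equals $\pm\frac12$ near $\pm\frac12\ee$.
For real $\xi$ with $|\xi|/R$ small, let $U_{R,\xi}$ be the unitary operator on
$\hh$ given by composition with $\rr\mapsto\rr+\xi g(\rr/R)$, times the square
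root of the Jacobian.

Let $t>0$ be small and $s\in\{-1,0,1\}$. We write $u\in\X_t^s$ if, for every
$R\ge R_-$, the function $\xi\mapsto U_{R,\xi}u(R+\xi)$ extends holomorphically to
$|\xi|<tR$, and
\[
\|u\|_{s,t}=\sup_{R\ge R_-,\ |\xi|<tR}
\big\|e^{t\langle\rr/R\rangle}U_{R,\xi}u(R+\xi)\big\|_{\hh^s}<\infty .
\]
Here $\langle y\rangle=(1+|y|^2)^{1/2}$. Scalar functions are measured by their
supremum on $\Gamma_t$, the union of the discs of center $R\ge R_-$ and radius
$tR$. The pairing of an element of $\X_t^{-1}$ with an element of $\X_t^1$ is
bounded and holomorphic on $\Gamma_t$. All objects may depend holomorphically on
$z$ in a fixed bounded neighborhood of $I$. The norms then include a supremum
over $z$.

\begin{lemma}\label{sections}
There is $t_0>0$ such that $W_j$ is bounded and holomorphic on $\Gamma_{t_0}$, and
$\psi_j\in\X_{t_0}^1$. The operators $A:\X_t^1\to\X_t^{-1}$ and
$\mathcal R_j:\X_t^{-1}\to\X_t^1$ are bounded uniformly in $t\le t_0$. For
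$t'<t\le t_0$ and $s=0,1$,
\[
\|u'\|_{s-1,t'}\le\frac{C}{t-t'}\|u\|_{s,t},\qquad
\|\mathcal Du\|_{-1,t'}\le\frac C{(t-t')^2}\|u\|_{1,t}.
\]
\end{lemma}

\begin{proof}
The change of variables sends $\pm\frac12R\ee$ to $\pm\frac12(R+\xi)\ee$, and its
differential is $1+\Oo(|\xi|/R)$. It therefore turns each Coulomb potential of
$A(R+\xi)$ into the corresponding potential of $A(R)$, multiplied by a holomorphic
factor $1+\Oo(|\xi|/R)$. By Hypothesis 1 and the support condition on $g$, the
external potential changes holomorphically by $\Oo(|\xi|/R)$. By Hardy's
inequality, $U_{R,\xi}A(R+\xi)U_{R,\xi}^{-1}$ is thus holomorphic in $|\xi|<t_0R$,
and it differs from $A(R)$ by $\Oo(t_0)$ as an operator $\hh^1\to\hh^{-1}$. This
remains true after conjugation by $e^{t\langle\rr/R\rangle}$. Since the gaps are
uniform, regular perturbation theory gives the claims on $W_j$ and $\mathcal R_j$.
It also shows that the continued eigenprojection $\Pi_j(\xi)$ is bounded in the
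weighted spaces.

The spectrum of $-\Delta_\rr+\chi(r_3)$ is the essential spectrum of $H_e$, so
this operator is bounded below by $\E_j+c$. The Coulomb terms are smaller than
$c/2$ for $|\rr|\ge R+C$. Agmon's estimate then bounds
$e^{c'(|\rr|-R)_+}\psi_j(R)$ in $\hh^1$, uniformly in $R\ge R_-$, for some $c'>0$.
The continuation of $\psi_j$ is
$\Pi_j(\xi)\psi_j(R)/(\Pi_j(\xi)\psi_j(R),\psi_j(R))^{1/2}$. Hence
$\psi_j\in\X_{t_0}^1$ if $t_0$ is small.

Finally, $U_{R,\xi}$ conjugates $\partial_R$ into $\partial_\xi$ plus a first
order operator in $\rr$ with bounded smooth coefficients. It conjugates
$(R+\xi)^{-1}X$ into a first order operator with coefficients
$\Oo(\langle\rr/R\rangle)$. The last two estimates follow from Cauchy's
inequality and from $xe^{-(t-t')x}\le(t-t')^{-1}$.
\end{proof}

\subsection{Decoupling}

\begin{proposition}\label{dec}
There are $t>0$ and $c_0\in(0,R_-/2)$ with the following property. Put
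$\eps=e^{-c_0/h}$. For $h$ small there are sections
\[
u_j=\psi_j+\Oo(h^2),\quad v_j=\Oo(h)\ \text{ in }\X_t^1,\qquad
r_j,\tilde r_j=\Oo(\eps)\ \text{ in }\X_t^{-1},
\]
and a function $Q_j=W_j-z+h^2q_j$, with $q_j=\Oo(1)$ on $\Gamma_t$. They are
holomorphic in $z$ and real for real $(R,z)$. For $y\in H^2_{\rm loc}(R_-,\infty)$
and $G=-h^2y''+Q_jy$, they satisfy
\begin{equation}\label{inter}
(H-z)(u_jy+v_jhy')=(u_j+hv_j')G+h(v_jG)'+r_jy+\tilde r_jhy' .
\end{equation}
Moreover $q_j$ has an asymptotic expansion in powers of $h^2$, with leading term
\begin{equation}\label{q0}
q_j^0=\|\psi_j'\|^2+R^{-2}\|X\psi_j\|^2+4(W_j-z)(\mathcal R_j\psi_j',\psi_j').
\end{equation}
\end{proposition}

The expression \eqref{q0} is the known second order Born--Oppenheimer correction;
see \cite{PST}.

\begin{proof}
We drop the index $j$. We first allow a first order term in the scalar equation,
and consider
\begin{equation}\label{beta}
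h^2\tilde y''=Q\tilde y+\beta h\tilde y',\qquad Q=W-z+\tilde q .
\end{equation}
On $\Psi=u\tilde y+vh\tilde y'$, the derivative $h\partial_R$ acts by
$(u,v)\mapsto(hu'+Qv,\ u+hv'+\beta v)$. Write $u=\psi+\tilde u$ and
$x=(\tilde u,v,\tilde q,\beta)$. Applying this rule twice, we find
$(H-z)\Psi=r\tilde y+\tilde rh\tilde y'$, where $(r,\tilde r)=\mathcal Lx-N(x)$,
\[
\mathcal Lx=\big((A-W)\tilde u-\tilde q\psi,\ (A-W)v-\beta\psi\big),
\]
and $N=(N_1,N_2)$ is given by
\begin{align*}
N_1&=\tilde q\tilde u+h^2\mathcal Du+hQ'v+2hQv'+Q\beta v,\\
N_2&=\beta\tilde u+\tilde qv+2hu'+h^2\mathcal Dv+h\beta'v+2h\beta v'+\beta^2v .
\end{align*}
Put $\mathcal F(x)=(\mathcal RN_1,\mathcal RN_2,-(N_1,\psi),-(N_2,\psi))$, so that
$\mathcal L\mathcal F(x)=N(x)$. Let $\|x\|_t$ be the sum of the norms of the four
components, the first two being taken in $\X_t^1$. By Lemma \ref{sections},
$\|\mathcal F(0)\|_{3t_0/4}\le C_0h$. Moreover, if $\|x\|_t,\|\hat x\|_t\le2C_0h$
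and $t-t'\ge h$, then
\begin{equation}\label{lip}
\|\mathcal F(x)-\mathcal F(\hat x)\|_{t'}\le\frac{Ch}{t-t'}\,\|x-\hat x\|_t .
\end{equation}

Let $x_0=0$ and $x_{n+1}=\mathcal F(x_n)$. Starting from $t=t_0/2$, use
\eqref{lip} with $t-t'=2Ch$ at each step. The successive differences are halved,
and the iterates stay in the ball of radius $2C_0h$. We can make $n\ge c/h$ steps
before reaching $t_0/4$. We take $x=x_n$. Then
$(r,\tilde r)=\mathcal L(x_n-x_{n+1})=\Oo(e^{-c/h})$ in $\X_{t_0/4}^{-1}$.

For fixed $m$, use \eqref{lip} with fixed losses between $3t_0/4$ and $t_0/2$.
This gives $\|x_{m+1}-x_m\|_{t_0/2}=\Oo(h^{m+1})$, and hence
$\|x-x_m\|_{t_0/4}=\Oo(h^{m+1})$. Each $x_m$ is a polynomial in $h$, with
$\tilde u,\tilde q$ even and $v,\beta$ odd. In particular $\tilde u=\Oo(h^2)$ and
$v=2h\mathcal R\psi'+\Oo(h^3)$. From $(\psi',\psi)=0$ and $(v,\psi)=0$ we get
$\tilde q=h^2q^0+\Oo(h^4)$.

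It remains to remove $\beta$. For two solutions of \eqref{beta} we have
\[
(\Psi_1,h\Psi_2')-(h\Psi_1',\Psi_2)=\omega\,[\tilde y_1,\tilde y_2],
\]
where $\omega=(u,u+hv'+\beta v)-(hu'+Qv,v)=1+\Oo(h^2)$. Differentiate this
identity and use the symmetry of $A$ and $X^*X$. The result is
\[
h\omega'+\beta\omega=(r,v)-(u,\tilde r).
\]
After shrinking $t$, we may therefore replace $\beta$ by $-h\omega'/\omega$, and
$r,\tilde r$ remain exponentially small. The substitution
$\tilde y=\omega^{-1/2}y$ then removes the first order term. It adds
$h^2\omega^{-1/2}(\omega^{1/2})''=\Oo(h^4)$ to $Q$, and it replaces $(u,v)$ by
$(\omega^{-1/2}u+h(\omega^{-1/2})'v,\ \omega^{-1/2}v)$. This proves \eqref{inter}
when $G=0$. In general $h^2y''=Qy-G$, and the same two differentiations produce
the terms containing $G$.
\end{proof}

\subsection{Analytic distortion}

By Vitali's theorem, $W_j\to\E_j^\infty$ and $RW_j'\to0$ at infinity in
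$\Gamma_{t/2}$. Choose $R_1$ so large that $W_1<E_-$ and $W_2>E_+$ on
$[R_1/2,\infty)$, and
\begin{equation}\label{R1}
\int_{R_1/2}^{R_1-1}\sqrt{W_2-E_+}\,dR\ge c_0 .
\end{equation}
Let $s$ be smooth and nondecreasing, with $s=0$ on $[0,R_1]$ and $s=1$ on
$[2R_1,\infty)$. Put $\phi_\mu(R)=R(1+\mu s(R))$. For small real $\mu$ we define
the unitary operators
\[
S_\mu y=(\phi_\mu')^{1/2}\,y\circ\phi_\mu,\qquad
(\mathcal S_\mu\Psi)(R)=\phi_\mu'(R)^{1/2}\,U_{R,\mu Rs(R)}\Psi(\phi_\mu(R)).
\]
This is a distortion in the sense of \cite{Hu}, in which the electron moves
rigidly with each nucleus when it is close to that nucleus.

The computations in the proof of Lemma \ref{sections} show that
$H_\mu=\mathcal S_\mu H\mathcal S_\mu^{-1}$ extends holomorphically to small
complex $\mu$ as an operator $\Q\to\Q^*$, with $H_\mu-H=\Oo(|\mu|)$ uniformly in
$h$. It is symmetric for the bilinear pairing. In the same way
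$D_\mu=\mathcal S_\mu h\partial_R\mathcal S_\mu^{-1}$ is uniformly bounded from
$\Q$ to $L^2$, and from $L^2$ to $\Q^*$.

We fix $\mu=i\theta$ with $\theta>0$ small. The \emph{resonances} near $I$ are the
eigenvalues of $H_\mu$, counted with algebraic multiplicity. By the theory of
\cite{Hu}, they are the poles of the continued matrix elements of the resolvent of
$H$, and they do not depend on the distortion. They satisfy $\im\rho\le0$, and the
real ones are the eigenvalues of $H$, with the same multiplicities.

We have $(Rs)'\ge s$ and $RW_1'\to0$. Hence, for $R_1$ large and $\theta$ small,
\begin{equation}\label{mono}
\im\Big(\phi_\mu'\sqrt{E-W_1(\phi_\mu)}\Big)\ge c\,\theta\,(Rs)'
\qquad(R\ge R_1,\ E\in I).
\end{equation}

The \emph{reduced operators} are
\[
L_j(z)=S_\mu\big(-h^2\partial_R^2+Q_j(R,z)\big)S_\mu^{-1}
\]
on $L^2(R_-,\infty)$, with the Dirichlet condition at $R_-$. For a section $u$, let
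$u^\mu(R)$ be the value of $U_{R,\xi}u(R+\xi)$ at $\xi=\mu Rs(R)$. Let $\zeta$ be
a real cutoff, equal to $0$ near $(0,R_-]$ and to $1$ on $[2R_-,\infty)$. We set
\[
\mathcal J_j(z)y=\zeta\,\big(u_j^\mu y+v_j^\mu S_\mu h\partial_RS_\mu^{-1}y\big).
\]

\begin{lemma}\label{lift}
The operator $\mathcal J_j:H^2\to\Q$ is uniformly bounded. If $y(R_-)=0$ and
$L_jy=0$ on $(R_-,3R_-)$, then
\[
(H_\mu-z)\mathcal J_jy=(\psi_j^\mu+\mathcal M_j)L_jy+e_j,\qquad
\|e_j\|_{\Q^*}\le C\eps\|y\|_{H^2},
\]
where $\mathcal M_j(z)=\Oo(h):L^2(3R_-,\infty)\to\Q^*$ is holomorphic in $z$. These
bounds persist with a weight $e^{w/h}$, if $w$ is a fixed bounded Lipschitz
function vanishing on $(0,3R_-]$.
\end{lemma}

\begin{proof}
For real $\mu$ we have $\mathcal S_\mu(uy)=u^\mu S_\mu y$. We conjugate by
$\mathcal S_\mu$ both \eqref{inter} and the product rule for $h\partial_R$. The
resulting identities are holomorphic in $\mu$, so they hold at $\mu=i\theta$. They
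give the boundedness of $\mathcal J_j$, and the formula with
\[
\mathcal M_jG=(u_j-\psi_j+hv_j')^\mu G+D_\mu(v_j^\mu G).
\]
The term $e_j$ collects $r_j$, $\tilde r_j$ and the commutator with $\zeta$. Since
$\re Q_j\ge1$ on $[R_-,3R_-]$ and $c_0<R_-/2$, Agmon's estimate gives
\begin{equation}\label{left}
\|y\|_{H^2(R_-,2R_-)}\le C\eps\|y\|_{L^2(R_-,3R_-)} .
\end{equation}
This bounds the commutator. Conjugation by $e^{w/h}$ only adds a bounded function
to $D_\mu$.
\end{proof}

\section{Reduced problem}

Let $G_j(z)=L_j(z)^{-1}$, and let $Z_j$ be the set of its poles near $I$. We work
in a small disc $D=\{|z-E_0|<\delta\}$ with $E_0\in I$. If $m_1\le E_0<M_1$, we
put
\[
w(R)=\int_{R_{1,m}}^{\max(R,R_{1,m})}\sqrt{(W_1-E_0)_+}\,dR' .
\]
Thus $w=0$ up to the end of the first well, and $w=S(E_0)$ beyond the barrier. For
the other values of $E_0$ we put $w=0$.

\begin{proposition}\label{scal}
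Given $E_0\in I$ and $\eta>0$, there is $\delta>0$ such that the following holds
in $D$ for $h$ small.
\begin{itemize}
\item[(a)] $G_j$ is meromorphic. Its poles are simple, have residues of rank one,
and are at mutual distances at least $h^2$. The set $Z_2$ is real. There are no
poles if $E_0<m_j$, or if $j=1$ and $E_0>M_1$.
\item[(b)] $\|e^{w/h}G_j(z)e^{-w/h}\|_{L^2\to H^2}\le
e^{\eta/h}/\min\{1,\dist(z,Z_j)\}$, and the same holds with $w$ replaced by $0$.
\item[(c)] If $L_j(\lambda)y=0$ and $\|y\|=1$, then
$\|e^{w/h}y\|_{H^2}\le e^{\eta/h}$. If moreover $j=2$ and $E_0<M_1$, then
$\|y\|_{H^2(R_1-1,R_1)}\le\eps\, e^{(\eta-S(E_0))/h}$.
\item[(d)] Every $\lambda\in Z_1\cap D$ satisfies
$-\im\lambda\ge e^{-(2S(E_0)+\eta)/h}$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{asym}
{\rm(a)} Let $E_0\ge m_j$, with $E_0<M_1$ if $j=1$. The poles of $G_j$ near $E_0$
are points $\lambda_{j,k}=E_{j,k}+\Oo(h^2)$, one for each $E_{j,k}$, and
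\begin{equation}\label{gamow}
\im\lambda_{1,k}=-\frac{hf_k}{2T(E_{1,k})}\,e^{-2S(E_{1,k})/h}\,(1+\Oo(h)).
\end{equation}
{\rm(b)} Near $M_1$, the set $Z_1$ is given by $\mathcal N(z)=-1$, with
$\mathcal N$ as in \eqref{N} below. If $E=\re\lambda\le M_1+Ch$, such a pole
satisfies
\begin{equation}\label{top}
\im\lambda=-\frac{h\,\log\big(1+e^{-2S(E)/h}\big)}{2T(\min\{E,M_1-h\})}
\Big(1+\Oo\Big(\frac1{|\log h|}\Big)\Big).
\end{equation}
\end{proposition}

The rest of this section proves the two propositions.

\subsection{WKB preliminaries}

We use two classical facts about $h^2y''=(V+h^2q)y$, with $V,q$ bounded and
holomorphic; see \cite[Chapters 6, 11 and 13]{Ol}. If $\sigma'=V^{1/2}$, we write
$y\simeq V^{-1/4}e^{-\sigma/h}$ at a point when, at that point,
$y=[1]V^{-1/4}e^{-\sigma/h}$ and $hy'=-[1]V^{1/4}e^{-\sigma/h}$.

\smallskip
(LG) The relation $\simeq$ propagates along any compact path that stays away from
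the zeros of $V$ and on which $\re\sigma$ does not increase. The path may be
infinite if $|V|\ge c$ and $|V'|^2+|V''|+|q|$ is integrable on it.

\smallskip
(TP) Let $\tau(z)$ be a zero of $W_j-z$ that is simple and real at $z=E_0$. Put
$\kappa=(W_j-z)^{1/2}$ on the forbidden side and $p=(z-W_j)^{1/2}$ on the allowed
side. Let $\Theta$ be the integral of $\kappa$ or $p$ between $\tau$ and $R$, taken
positive for real $z$. Let $y_\pm\simeq p^{-1/2}e^{\pm i\Theta/h}$ be solutions,
holomorphic in $z$, for which this relation holds at a real point of the allowed
side and on a path leading from it into the half-plane where they are recessive.
Then, for $\delta$ small:
\begin{itemize}
\item a solution $\simeq\kappa^{-1/2}e^{-\Theta/h}$ on the forbidden side equals
$[1]e^{-i\pi/4}y_++[1]e^{i\pi/4}y_-$;
\item $e^{i\pi/4}y_+\simeq\kappa^{-1/2}e^{\Theta/h}$ on the forbidden side.
\end{itemize}

\smallskip
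At critical energies we need two more lemmas. The first is the classical
Liouville normal form.

\begin{lemma}\label{normal}
Let $W$ be real analytic, with a nondegenerate minimum $m$ at $R_c$. There are real
analytic functions $t(R,z)$ and $a(z)$ near $(R_c,m)$ such that
\[
(W-z)\,dR^2=(t^2/4-a)\,dt^2,
\]
with $t(R_c,m)=a(m)=0$, $\partial_Rt>0$ and $a'>0$.
\end{lemma}

\begin{proof}
Take $m=0$, and write $W=x^2/4$, $dR=k(x)\,dx$ and $P=x^2/4-z$. We solve
\[
k=c+Pn'+\tfrac34xn
\]
for a constant $c(z)$ and a function $n(x,z)$. At $z=0$, the operator acting on $n$
sends $x^l$ to $\frac{l+3}4x^{l+1}$. So, for small $x_0$, the right-hand side is an
isomorphism from $\C\oplus\{\sum(l+1)|n_l|x_0^l<\infty\}$ onto
$\{\sum|k_l|x_0^l<\infty\}$. The term $-zn'$ is a small bounded perturbation. We
obtain $c$ and $n$, analytic in $z$, with $c(0)>0$ and
$P^{1/2}dR=cP^{1/2}dx+d(nP^{3/2})$.

Define $v(x,z)$, by the implicit function theorem, through
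$\int_0^v(1+xv'/2+Pv'^2/4)^{1/2}dv'=n/c$. Then $u=x+Pv$ satisfies
$\int_x^u(u'^2/4-z)^{1/2}du'=nP^{3/2}/c$. Hence $c(u^2/4-z)^{1/2}du=P^{1/2}dR$,
and we take $t=\sqrt c\,u$ and $a=cz$.
\end{proof}

The substitution $Y=(\partial_Rt)^{1/2}y$ preserves Wronskians and the relation
$\simeq$. It leads to an equation
\begin{equation}\label{weber}
h^2Y''=(t^2/4-a+h^2q)Y,
\end{equation}
with $q(t,a,h)$ bounded and holomorphic for $|t|<2t_1$, $|a|<2a_1$. We may assume
that $a_1/t_1^2$ is small. Put
\[
\sigma(t,a)=\frac t2\sqrt{\frac{t^2}4-a}
-a\log\Big(\frac t2+\sqrt{\frac{t^2}4-a}\Big)+\frac a2,\qquad
\mathsf e(t,a)=\Big(\frac{t^2}4-a\Big)^{-1/4}e^{-\sigma(t,a)/h}.
\]
Then $\sigma=t^2/4-a\log t+\Oo(t^{-2})$ for large $t$. For $a>0$,
\begin{equation}\label{sigma}
\sigma(t,a)=\int_{2\sqrt a}^t\sqrt{t'^2/4-a}\,dt'+\frac a2(1-\log a).
\end{equation}

\begin{lemma}\label{web}
For $k\in\mathbb Z/4$, let $Y_k$ be a solution of \eqref{weber}, holomorphic in
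$a$, with $Y_k\simeq\mathsf e(i^{-k}t,(-1)^ka)$ at $t=i^kt_1$. Put
$F_{kl}=[Y_k,Y_l]$. There is a holomorphic function $\nu=a/h+\Oo(h)$ such that, for
$|a|\le a_1$,
\[
F_{k,k+1}=2i^{-k}e^{i\pi/4}e^{(-1)^ki\pi a/2h}\,[1],\qquad
F_{02}=\frac{2\sqrt{2\pi}\,h^\nu}{\Gamma(\frac12-\nu)}\,[1].
\]
\end{lemma}

\begin{proof}
By (LG) along straight segments, the form of $Y_k$ persists at the two points
$\frac12t_1i^ke^{\pm i\pi/4}$. Together with
$\sigma(t,a)+\sigma(-it,-a)=-i\pi a/2$, this gives $F_{01}$. The other adjacent
Wronskians follow by rotation. Pl\"ucker's identity gives
\[
F_{02}F_{13}=F_{01}F_{23}-F_{30}F_{12}
=-4i\big([1]e^{i\pi a/h}+[1]e^{-i\pi a/h}\big)=-8i\,[1]\cos\pi\nu ,
\]
and this defines $\nu$. Set
\[
\gamma=\frac{F_{02}\,h^{-\nu}\Gamma(\frac12-\nu)}{2\sqrt{2\pi}},\qquad
\tilde\gamma=\frac{iF_{13}\,h^{\nu}\Gamma(\frac12+\nu)}{2\sqrt{2\pi}} .
\]
The reflection formula gives $\gamma\tilde\gamma=[1]$.

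Suppose that $F_{02}=0$. Then $Y=Y_0$ satisfies $\re(\mp hY'/Y)\ge t_1/3$ at
$\pm t_1$. Multiply \eqref{weber} by $\bar Y$, integrate over $[-t_1,t_1]$, and
use $\int|hY'+tY/4|^2\ge0$. This gives $\re a\ge h/4-Ch^2>0$. By rotation,
$F_{13}\ne0$ when $\re a\ge0$. Thus $\tilde\gamma$ is holomorphic and nonzero at the
poles of $\Gamma(\frac12-\nu)$, and so $\gamma$ is holomorphic.

On the half-circle $|a|=a_1$, $\re a\le0$, we can apply (LG) on the real axis. It
gives $F_{02}=2[1]e^{-2\sigma(0,a)/h}=2[1]e^{(a\log(-a)-a)/h}$. By Stirling's
formula, $\gamma=[1]$ there. By rotation, $\tilde\gamma=[1]$ on the opposite
half-circle. Therefore $\gamma=[1]$ on the whole circle, and also inside it by the
maximum principle.
\end{proof}

\subsection{Reduction to a Wronskian}

Up to the factor $(\phi_\mu')^{1/2}$, the equation $L_jy=0$ is $h^2y''=Q_jy$ along
the contour $\phi_\mu([R_-,\infty))$. Let $y^-$ be a solution vanishing at $R_-$,
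real for real $(R,z)$. On the part $R\ge2R_1$ of the contour, (LG) applies with
$V=Q_j$ and $q=0$, by \eqref{mono} and Cauchy's inequalities. It provides a
solution $y^+$, holomorphic in $z$, which decays at infinity. Put $F=[y^+,y^-]$. Up
to the Jacobian factors, the kernel of $G_j$ is $y^-(R_<)y^+(R_>)/(hF)$.

For $j=2$, the solution $y^+$ also decays on the real axis. It can then be chosen
real for real $(R,z)$. For $j=1$, a multiple of $y^+$ is
$\simeq p^{-1/2}\exp(\frac ih\int p)$ at any fixed point on, or slightly above, the
unbounded allowed interval. To see this, take $z=E_0$, follow the contour from
infinity, and finish with a segment that is straight in the coordinate $\int p\,dR$.
By \eqref{mono}, $\im\int p$ decreases strictly along this path. This remains true
for $z\in D$, so (LG) applies.

Define $d_j$ by $d_j(R_{j,m})=0$ and
\[
d_j'=\re\sqrt{(\phi_\mu')^2(W_j(\phi_\mu)-E_0)}\ \ (R\le2R_1),\qquad
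d_j'=\re\sqrt{(\phi_\mu')^2Q_j(\phi_\mu,z)}\ \ (R>2R_1),
\]
with principal square roots. Then $0\le w'\le d_j'$ everywhere, and $d_j'\ge c$ for
$R>2R_1$. Write $\mathbf y=(y,hy')$ for the Cauchy data along the contour. Divide
$[R_-,2R_1]$ into finitely many intervals on which the coefficients are nearly
constant, and apply Gronwall's lemma on each. For $\delta$ and $h$ small, every
solution satisfies
\begin{equation}\label{gron}
|\mathbf y(R)|\le e^{(\eta+|d_j(R)-d_j(R')|)/h}|\mathbf y(R')| .
\end{equation}
By (LG), this extends to the whole contour.

We call a normalization \emph{natural} if $|\mathbf y^-(R_-)|=e^{d_j(R_-)/h}$ and
$|\mathbf y^+(2R_1)|=e^{-d_j(2R_1)/h}$, up to factors $e^{\Oo(\eta)/h}$. In that
case
\begin{equation}\label{upper}
|\mathbf y^\pm(R)|\le e^{(C\eta\mp d_j(R))/h}\qquad(R\ge R_-).
\end{equation}
Since $\eta$ is arbitrary, multiples of $\eta$ are harmless. By Schur's test,
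Proposition \ref{scal}(a) and (b) reduce to the stated description of the zeros of
$F$, together with the bound
\begin{equation}\label{lower}
|F(z)|\ge e^{-C\eta/h}\min\{1,\dist(z,Z_j)\}
\end{equation}
in a natural normalization.

Part (c) follows from \eqref{upper} as well. Only the case $m_j\le E_0<M_1$ needs
an argument. There, the WKB form of $y^+$ to the right of the well and \eqref{gron}
give $|\mathbf y^+(R_{j,m})|\ge e^{-C\eta/h}$. The point $R_{j,m}$ lies in the well
of $W_1$. Hence $w=0$ to its left, and $w\le d_j$ to its right. By \eqref{R1} we
also have $d_2(R_1-1)\ge S(E_0)+c_0$.

\subsection{Case 1: no well}

If $E_0<m_j$, (LG) and (TP) give
$y^\pm\simeq\kappa^{-1/2}\exp(\mp\frac1h\int_{R_{j,m}}^R\kappa)$ at $R_{j,m}$, and
so $F=2[1]$. If $j=1$ and $E_0>M_1$, there is a single turning point. We can take
$y^+=y_+$ in (TP), and then $|F|=2(1+\Oo(h))$. These normalizations are natural. So
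$F$ has no zeros and \eqref{lower} holds.

\subsection{Case 2: $E_0\ge m_j$, and $E_0<M_1$ if $j=1$}

Put $a=\A_j/2\pi$. If $E_0=m_j$, this is the function $a$ of Lemma \ref{normal}.
Normalize the solutions by $y^\pm\simeq\kappa^{-1/2}e^{-\sigma_\pm/h}$ to the right
and to the left of the well respectively, where
\[
\sigma_\pm=\pm\int_{\tau_\pm}^R\kappa\,dR'+\frac a2(1-\log a).
\]
By \eqref{sigma}, $\sigma_\pm$ is holomorphic in $z$ even at $z=m_j$. We claim that
\begin{equation}\label{F}
F=\frac{2\sqrt{2\pi}\,h^\nu}{\Gamma(\frac12-\nu)}\,[1],\qquad \nu=\frac ah+\Oo(h),
\end{equation}
and that $y^+=(-1)^k[1]\,y^-$ when $\nu=k+\frac12$.

If $E_0=m_j$, this is Lemma \ref{web} with $Y_0,Y_2$ given by $y^+,y^-$. The ratio
of the two solutions is then $F_{01}/F_{21}$. If $E_0>m_j$, apply (TP) at both
turning points, with the same pair of oscillating solutions. This gives
\[
F=2e^{a(\log a-1)/h}\big([1]e^{i\pi a/h}+[1]e^{-i\pi a/h}\big)
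=4[1]\,e^{a(\log a-1)/h}\cos\pi\nu,
\]
and the ratio $i[1]e^{-i\pi a/h}$ at a zero. The reflection formula and Stirling's
formula turn this into \eqref{F}.

Since $h\nu'=a'+\Oo(h^2)$ and $a'(E_0)>0$, the zeros of $F$ are simple points
$\lambda_{j,k}=E_{j,k}+\Oo(h^2)$. For $j=2$ they are real, because $F$ is real on
the real axis. If $E_0>m_j$, the normalization becomes natural after removing the
factor $e^{a(\log a-1)/2h}$ from each solution, and \eqref{lower} follows. If
$E_0=m_j$, the normalization is already natural. Stirling's formula then gives
\[
|F|\ge h^Ce^{-C\delta|\log\delta|/h}\min\{1,\dist(\nu,\N+\tfrac12)\},
\]
and \eqref{lower} follows again.

We now compute the width for $j=1$. Write $y^*(R,z)=\overline{y(\bar R,\bar z)}$,
and similarly $F^*$. The function $\Sigma=S+\frac a2(1-\log a)$ is the value of
$\sigma_+$ at $\tau_e$, so it is holomorphic in $D$. By (TP),
$y^+\simeq e^{-\Sigma/h}p^{-1/2}e^{i\Theta/h+i\pi/4}$ beyond $\tau_e$. Hence, at
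$\lambda=\lambda_{1,k}$,
\[
F^*(\lambda)=[y^{+*},y^-]=(-1)^k[1]\,[y^{+*},y^+]
=2i(-1)^k[1]\,e^{-2\Sigma(E_{1,k})/h}.
\]
On the other hand $F^*(\bar\lambda)=0$. So \eqref{F} gives
\begin{gather*}
F^*(\lambda)=2i\im\lambda\;\overline{F'(\lambda)}\,
\big(1+\Oo(h^{-1}|\log h|\,|\im\lambda|)\big),\\
F'(\lambda)=(-1)^{k+1}2\sqrt{2\pi}\,k!\,h^{k-1/2}a'(E_{1,k})\,[1].
\end{gather*}
We know that $\im\lambda=\Oo(h^2)$. Comparing the two expressions of $F^*(\lambda)$
shows first that $\im\lambda$ is exponentially small, and then that
\[
\im\lambda=-\frac{e^{-2\Sigma(E_{1,k})/h}}{2\sqrt{2\pi}\,k!\,h^{k-1/2}a'(E_{1,k})}\,(1+\Oo(h)).
\]
Since $a(E_{1,k})=(k+\frac12)h$ and $a'=T/2\pi$, this is \eqref{gamow}. It implies
Proposition \ref{scal}(d) in this case.

\subsection{Case 3: $j=1$ and $E_0=M_1$}

Lemma \ref{normal}, applied to $-W_1$, gives
$(z-W_1)\,dR^2=(x^2/4-b(z))\,dx^2$, with $b=S/\pi$ and $b'(M_1)<0$. Put
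$Y=(\partial_Rx)^{1/2}y$ and $x=e^{i\pi/4}t$. We obtain \eqref{weber} with $a=-ib$.

For $t_1$ small, we may take for $Y_0$ a multiple of $y^+$. We may also take
$Y_2=Y_1^*$, the reflection being made in the variables $(x,z)$. At $x=-t_1/2$,
\[
Y_1\simeq e^{-i\pi/8-\pi b/4h}\,(x^2/4-b)^{-1/4}e^{-i\sigma(-x,b)/h}.
\]
At $x=t_1/2$, the form of $Y_0$ is the mirror image of the form of $Y_2$ at
$-t_1/2$. The function
\[
\tilde\A(z)=2\int_{\tau_-}^Rp\,dR'+2\sigma(-x(R),b)
\]
is independent of $R$ and holomorphic in $D$. By \eqref{sigma}, it equals
$\A_1+b(1-\log b)$ for $z<M_1$. By (TP) at $\tau_-$, we have $y^-=c_1Y_1+c_2Y_2$
with
\[
c_1=e^{-i\pi/8+\pi b/4h}e^{i\tilde\A/2h}\,[1],\qquad c_2=c_1^* .
\]
Up to a constant of modulus one, $F=c_1F_{01}(1+1/\mathcal N)$. By Lemma \ref{web},
\begin{equation}\label{N}
\mathcal N=\frac{c_1F_{01}}{c_2F_{02}}
=e^{i\tilde\A/h}\,e^{\pi b/2h}\,\frac{h^{-\nu}\Gamma(\frac12-\nu)}{\sqrt{2\pi}}\,[1],
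\qquad \nu=-\frac{ib}h+\Oo(h).
\end{equation}
These normalizations are natural, and $|c_1F_{01}|\ge e^{-C\delta/h}$.

Suppose first that $\dist(\nu,\N+\frac12)\le\frac13$. Then $\re\nu\ge\frac16$, and
the reflection formula gives $|\mathcal N|\ge(Ch\re\nu)^{-\re\nu}\ge4$ for $\delta$
small. Suppose next that $\dist(\nu,\N+\frac12)\ge\frac14$, and put
$\ell=-\log(h+|b|)$, which is large. Then
\begin{equation}\label{dN}
\begin{aligned}
h\,\partial_z\log\mathcal N&=i\tilde\A'+\frac\pi2b'
+ib'\Big(\log h+\frac{\Gamma'}\Gamma\big(\tfrac12-\nu\big)\Big)+\Oo(h)\\
&=i|b'(M_1)|\,\ell+\Oo(1).
\end{aligned}
\end{equation}
Let $z$ be a point where $|1+1/\mathcal N(z)|\le\frac1{10}$. By \eqref{dN},
$\log(-\mathcal N)$ is injective on a disc of center $z$ and radius $Ch/\ell$. It
has a zero at distance $\Oo(h\ell^{-1}|1+1/\mathcal N(z)|)$ from $z$. Therefore the
zeros of $F$ are simple, they are at mutual distances at least $ch/|\log h|$, and
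\eqref{lower} holds.

Now let $z=E$ be real. Then $|c_1|=|c_2|$ and $Y_2=\bar Y_1$ for real $x$. The
current $\im(\bar Yh\partial_xY)$ is constant in $x$. It equals $[1]e^{-\pi b/2h}$
for both $Y_0$ and $Y_1$. Taking currents in $F_{12}Y_0=F_{02}Y_1-F_{01}Y_2$, we get
$|F_{02}|^2-|F_{01}|^2=[1]|F_{12}|^2$. This means that
\begin{equation}\label{mod}
|\mathcal N(E)|^{-2}=1+[1]\,e^{-2S(E)/h}.
\end{equation}

By \eqref{dN}, $|\mathcal N(E+iy)|$ is a decreasing function of $y$ wherever it is
smaller than $4$. So it takes the value $1$ at most once. If $E\le M_1+Ch$,
\eqref{mod} shows that this happens at some $y<0$ with $|y|\le Ch/\ell$. In that
range of $y$, the first line of \eqref{dN} equals $iT(E)+\Oo(h/b(E))$ when
$E\le M_1-h$. This follows from Stirling's formula and $T=\tilde\A'+b'\log b$. It
equals $iT(M_1-h)+\Oo(1)$ when $|E-M_1|\le Ch$. Since $T$ is of order $\ell$, the
relative error is $\Oo(1/|\log h|)$ in both cases. Integrating from $E$ to
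$\lambda$ and using \eqref{mod}, we obtain \eqref{top}.

Finally, if $E\ge M_1$, \eqref{dN} and \eqref{mod} give
$-\im\lambda\ge ch/|\log h|$. Together with \eqref{top}, this proves Proposition
\ref{scal}(d). The proof of Propositions \ref{scal} and \ref{asym} is complete.
\qed

\section{Comparison between the spectrum of $H_\mu$ and the reduced problem}

We fix $E_0\in I$ and $0<\eta\le c_0/100$, and we take $D$ as in Proposition
\ref{scal}, shrinking it if necessary. A \emph{cluster} is a connected component of
the union of the closed discs of radius $\eps^{1/2}$ centered on $Z_1\cup Z_2$. By
Proposition \ref{scal}(a), a cluster contains at most one point $\lambda_j$ of each
$Z_j$. For such a point we put
\[
\Phi_j=\mathcal J_j(\lambda_j)y_j,\qquad\text{where}\quad
L_j(\lambda_j)y_j=0,\quad\|y_j\|=1 .
\]

\begin{proposition}\label{count}
For $h$ small, the spectrum of $H_\mu$ in $D$ lies in the interior of the clusters.
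Let $\Pi$ be the Riesz projection of a cluster contained in $D$. Then the vectors
$\Psi_j=\Pi\Phi_j$, one for each point $\lambda_j$ of the cluster, form a basis of
the range of $\Pi$, and
\begin{equation}\label{close}
\|e^{w/h}(\Psi_j-\Phi_j)\|_\Q\le C\eps_1,\qquad \eps_1=\eps^{1/2}e^{2\eta/h}.
\end{equation}
\end{proposition}

\begin{proof}
All operator bounds below hold both with and without the weight $e^{w/h}$.

\emph{A coercive operator.} Let $\mathbf 1$ be the indicator function of
$[3R_-,\infty)$, fix $C_1\ge\sup(W_3-W_1)$, and put
\[
\widehat H_\mu=H_\mu+C_1\mathbf 1\sum_j(\cdot,\psi_j^\mu)\psi_j^\mu .
\]
For $\mu=0$, the electronic part of this operator is bounded below by $W_3$ when
$R\ge3R_-$, and by $E_++2$ otherwise. Moreover
$E_0+w'^2\le\max\{E_+,W_1\}\le W_3-c$. Using also
$A\ge-\frac12\Delta_\rr+R^{-1}-C$, we obtain
\[
\re\langle e^{w/h}(\widehat H_0-E_0)e^{-w/h}\Psi,\Psi\rangle\ge c\|\Psi\|_\Q^2,
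\]
with $c$ independent of $E_0$. This inequality survives the perturbation
$\Oo(\theta+\delta)$. Hence $\widehat R(z)=(\widehat H_\mu-z)^{-1}:\Q^*\to\Q$ is
holomorphic and uniformly bounded in $D$.

\emph{A parametrix.} Define $B_j(z):\Q^*\to L^2$ and $\mathcal T(z):\Q^*\to\Q$ by
\[
B_jf=C_1\mathbf 1\,(\widehat Rf,\psi_j^\mu),\qquad
\mathcal T=\widehat R+\sum_j\mathcal J_jG_jB_j .
\]
We have $(H_\mu-z)\widehat R=1-\sum_j\psi_j^\mu B_j$. So Lemma \ref{lift} gives
\[
(H_\mu-z)\mathcal T=1+K_0+K_1 .
\]
Here $K_0=\sum_j\mathcal M_jB_j$ is $\Oo(h)$ and is holomorphic in the whole of $D$,
while $\|K_1\|\le C\eps\max_j\|G_j\|$.

Outside the interior of the clusters, Proposition \ref{scal}(b) gives
$\|\mathcal T\|\le Ce^{\eta/h}\eps^{-1/2}$ and $\|K_1\|\le Ce^{\eta/h}\eps^{1/2}$.
So $H_\mu-z$ has a right inverse there. Since it is equal to its transpose, it is
invertible, and
\begin{equation}\label{res}
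(H_\mu-z)^{-1}=\mathcal T(1+K_0+K_1)^{-1}=\Oo(e^{\eta/h}\eps^{-1/2}).
\end{equation}

\emph{The rank.} Let the cluster contain $n\in\{1,2\}$ points. Its boundary has
length $\Oo(\eps^{1/2})$. Integrating \eqref{res} over this boundary, we find
\[
\Pi=-\frac1{2\pi i}\oint\mathcal T(1+K_0)^{-1}dz+\Oo(\eps_1).
\]
The integrand has only the poles of the $G_j$, which are simple with residues of
rank one. So the integral has rank at most $n$. A projection at distance less than
$1$ from an operator of rank at most $n$ has rank at most $n$. Thus
$\operatorname{rank}\Pi\le n$.

Conversely, put $e_j=(H_\mu-\lambda_j)\Phi_j$. By Lemma \ref{lift} and Proposition
\ref{scal}(c), $\|e^{w/h}e_j\|_{\Q^*}\le C\eps e^{\eta/h}$. We have
\[
\Pi\Phi_j-\Phi_j=\frac1{2\pi i}\oint(z-\lambda_j)^{-1}(z-H_\mu)^{-1}e_j\,dz,
\]
so \eqref{res} gives \eqref{close}. Finally, $\Phi_j=\psi_j^\mu y_j+\Oo(h)$ in $L^2$
and $(\psi_j^\mu,\psi_k^\mu)=\delta_{jk}$. Hence the $\Psi_j$ are linearly
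independent.
\end{proof}

\section{Comparison between the widths}

When the barrier is wide, the widths are much smaller than $\eps^{1/2}$, so
Proposition \ref{count} does not determine them directly. We recover them from the
weighted estimate \eqref{close}.

\begin{proposition}\label{width}
Consider a cluster contained in $D$, with $\delta$ and $h$ small.
\begin{itemize}
\item[(a)] If it contains only $\lambda_1$, its resonance satisfies
$\im\rho=\im\lambda_1\,(1+\Oo(\eps^{1/3}))$.
\item[(b)] If it contains only $\lambda_2$, then
$|\im\rho|\le\eps^{1/3}e^{-2S_+(\lambda_2)/h}$.
\item[(c)] If it contains both, then
$\im\rho+\im\rho'=\im\lambda_1\,(1+\Oo(h^2))$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $E_0\ge M_1$. We may assume $S_+\le\eta$ on $D\cap\R$. Then
$-\im\lambda_1\ge e^{-\eta/h}$, the point $\lambda_2$ is real, and the cluster has
diameter at most $4\eps^{1/2}$. All three statements follow.

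Now let $m_1\le E_0<M_1$, and put $S_0=S(E_0)$. We may assume $\eta<S_0/2$, and
$|S-S_0|\le\eta$ where $S$ is defined in $D\cap\R$. Let $\vartheta$ be a cutoff with
values in $[0,1]$, equal to $1$ on $(0,R_1-1]$ and to $0$ on $[R_1,\infty)$. There
is no distortion on its support. Hence, for $\Psi\in\Q$,
\begin{equation}\label{green}
\im\langle H_\mu\Psi,\vartheta\Psi\rangle=\mathcal I(\Psi,\Psi),\qquad
\mathcal I(\Psi,\Phi)=\frac{h^2}{2i}\int\vartheta'
\big(\langle\Psi',\Phi\rangle-\langle\Psi,\Phi'\rangle\big)dR .
\end{equation}
By Proposition \ref{scal}(c) and \eqref{close}, the Gram matrix
$g_{jk}=\langle\Psi_j,\vartheta\Psi_k\rangle$ equals $\delta_{jk}+\Oo(h)$. So
$\langle\cdot,\vartheta\,\cdot\rangle$ is a scalar product on the range of $\Pi$.
By \eqref{green}, $\mathcal I$ is the form of the imaginary part of $H_\mu\Pi$ for
this product. Taking the trace, we get
\begin{equation}\label{trace}
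\sum\im\rho=\operatorname{tr}\big(g^{-1}\mathcal I_0\big),\qquad
\mathcal I_0=\big(\mathcal I(\Psi_j,\Psi_k)\big)_{j,k}.
\end{equation}
This holds whether or not $H_\mu\Pi$ is diagonalizable.

On the support of $\vartheta'$ we have $w=S_0$. There, in the norm of $\Q$,
$\Phi_1=\Oo(e^{(\eta-S_0)/h})$, while $\Psi_1-\Phi_1$ and $\Psi_2$ are
$\Oo(\eps_1e^{-S_0/h})$. This follows again from Proposition \ref{scal}(c) and
\eqref{close}. Consequently
\begin{equation}\label{entries}
\begin{gathered}
|\mathcal I(\Psi_1,\Psi_1)-\mathcal I(\Phi_1,\Phi_1)|+|\mathcal I(\Psi_1,\Psi_2)|
\le C\eps_1e^{(\eta-2S_0)/h},\\
|\mathcal I(\Psi_2,\Psi_2)|\le C\eps_1^2e^{-2S_0/h}.
\end{gathered}
\end{equation}
The second line proves (b). By Proposition \ref{scal}(d), both right-hand sides are
$\Oo(\eps^{1/3}|\im\lambda_1|)$ whenever the cluster contains $\lambda_1$.

It remains to compute $\mathcal I(\Phi_1,\Phi_1)$. By \eqref{green},
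\[
\mathcal I(\Phi_1,\Phi_1)=\im\lambda_1\,\langle\Phi_1,\vartheta\Phi_1\rangle
+\im\langle e_1,\vartheta\Phi_1\rangle .
\]
We must show that the last term is small \emph{relative to} $\im\lambda_1$. For
$R\le R_1$, both $e_1$ and $\Phi_1$ are linear combinations of the components of
$\mathbf y=(y_1,hy_1')$. Their coefficients are holomorphic in $z$, real for real
$z$, and evaluated at $z=\lambda_1$. The coefficients of $e_1$ are
$\Oo(\epsilon(R))$, where $\epsilon(R)=1$ for $R\le2R_-$ and $\epsilon(R)=\eps$
otherwise. Therefore
\[
\langle e_1,\Phi_1\rangle_\hh=\sum_{k,l}m_{kl}\,\mathbf y_k\overline{\mathbf y_l},
\qquad m_{kl}=\Oo(\epsilon(R)),\quad \im m_{kl}=\Oo(\epsilon(R)|\im\lambda_1|).
\]
The scalar equation and the condition $y_1(R_-)=0$ give
\[
|\im(hy_1'\bar y_1)(R)|=\frac1h\Big|\int_{R_-}^R\im Q_1\,|y_1|^2\Big|
\le\frac Ch|\im\lambda_1|\int_{R_-}^R|y_1|^2 .
\]
Using \eqref{left} on $[R_-,2R_-]$, we conclude that
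$\im\langle e_1,\vartheta\Phi_1\rangle=\Oo(h^{-1}\eps|\im\lambda_1|)$.

Since $g_{11}=\langle\Phi_1,\vartheta\Phi_1\rangle+\Oo(\eps_1)$, we obtain
$\mathcal I(\Psi_1,\Psi_1)=g_{11}\im\lambda_1\,(1+\Oo(\eps^{1/3}))$. With
\eqref{trace}, this proves (a). It also proves (c), by \eqref{entries} and because
$g_{11}(g^{-1})_{11}=1+\Oo(h^2)$.
\end{proof}

\section{Main result}

Put $\Omega_\delta=\{z\in\C:\dist(z,I)<\delta\}$. We call $\lambda\in Z_1$ and
$\lambda'\in Z_2$ a \emph{pair} if $|\lambda-\lambda'|\le2\eps^{1/2}$. A point that
belongs to no pair is \emph{isolated}.

\begin{theorem}\label{main}
Assume Hypotheses 1--3 and fix $J\in\N$. There are $c_0,\delta>0$ such that, with
$\eps=e^{-c_0/h}$, the following holds for all small $h$.
\begin{itemize}
\item[(i)] There is an injective map $\lambda\mapsto\rho(\lambda)$ from
$(Z_1\sqcup Z_2)\cap\Omega_{2\delta}$ into the resonances of $H$, repeated according
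to multiplicity. Its range contains all the resonances in $\Omega_\delta$, and
\[
|\rho(\lambda)-\lambda|\le3\eps^{1/2}.
\]
The sets $Z_j$ are described by Propositions \ref{scal}(a) and \ref{asym}.
\item[(ii)] If $\lambda\in Z_1$ is isolated, then
$\im\rho(\lambda)=\im\lambda\,(1+\Oo(\eps^{1/3}))<0$. In particular, for any fixed
$\gamma>0$, the resonance $\rho=\rho(\lambda_{1,k})$ satisfies
\[
\im\rho=-\frac{h}{2T(E_{1,k})}\,\frac{\sqrt{2\pi}}{k!}
\Big(\frac{k+\frac12}e\Big)^{k+\frac12}e^{-2S(E_{1,k})/h}\,(1+\Oo(h)),
\]
uniformly for $E_{1,k}\le M_1-\gamma$. If $\gamma$ is small, $C$ is fixed, and
$E=\re\rho(\lambda)$ lies in $[M_1-\gamma,M_1+Ch]$, then
\[
\im\rho(\lambda)=-\frac{h\,\log\big(1+e^{-2S(E)/h}\big)}{2T(\min\{E,M_1-h\})}
\Big(1+\Oo\Big(\frac1{|\log h|}\Big)\Big).
\]
\item[(iii)] If $\lambda\in Z_2$ is isolated, then
$|\im\rho(\lambda)|\le\eps^{1/3}e^{-2S_+(\lambda)/h}$.
\item[(iv)] If $\lambda\in Z_1$ and $\lambda'\in Z_2$ form a pair, then
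\[
\im\rho(\lambda)+\im\rho(\lambda')=\im\lambda\,(1+\Oo(h^2))<0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Cover $I$ by finitely many of the discs $D$ for which Propositions \ref{scal},
\ref{asym}, \ref{count} and \ref{width} hold. Choose $\delta$ so that these discs
cover $\Omega_{3\delta}$. The clusters do not depend on the covering, and each
cluster that meets $\Omega_{2\delta}$ lies in one of the discs. Proposition
\ref{count} matches the resonances in a cluster with its points, which gives (i).
The remaining statements follow from Proposition \ref{width}, together with
\eqref{gamow} and \eqref{top}.
\end{proof}

\begin{corollary}
For fixed $J$ and small $h$, the operator $H$ has no eigenvalue in
$I\cap(-\infty,m_2]$. Any eigenvalue in $I$ is simple, apart from the rotational
degeneracy $2J+1$, and is exponentially close to $Z_2$.
\end{corollary}

\begin{proof}
We have $Z_2\subset[m_2+ch,\infty)$. By (ii) and (iv), a cluster contains no real
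resonance unless it meets $Z_2$, and in that case it contains at most one.
\end{proof}

\begin{remark}\rm
Theorem \ref{main} gives back the error $\Oo(h^2)$ of \cite{GKMSS}, and it shows
that this error cannot be improved for the operators $P_j$. Let
$E^D_{j,k}\in I$, with $E^D_{j,k}\le M_1-\gamma$, be the Dirichlet eigenvalues of
$P_j$ on $(0,R_{1,M})$, and let $\varphi_{j,k}$ be real normalized eigenfunctions.
The Bohr--Sommerfeld rule \cite{HR} gives $E^D_{j,k}=E_{j,k}+\Oo(h^2)$, with gaps of
order $h$. After a cutoff, $y_j$ satisfies
$(P_j-\lambda_{j,k})y_j=-h^2q_jy_j+\Oo(e^{-c/h})$. So $y_j$ is a multiple of
$\varphi_{j,k}$ up to $\Oo(h)$. Taking the scalar product with $\varphi_{j,k}$, we
get
\[
\re\rho(\lambda_{j,k})=E^D_{j,k}
+h^2\int_{R_-}^{R_{1,M}}q_j^0(R,E^D_{j,k})\,\varphi_{j,k}(R)^2\,dR+\Oo(h^3).
\]
For fixed $k$, the integral tends to the value of
$\|\psi_j'\|^2+R^{-2}\|X\psi_j\|^2$ at $R_{j,m}$. This value is positive, because
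$\psi_j$ is not rotation invariant.
\end{remark}

\begin{remark}\rm
By (iii), Gamow's formula fails for the isolated resonances of the second family,
although they lie behind the same barrier. Their widths depend on an exponentially
small transition amplitude between the two electronic levels. We have not computed
this amplitude, and we do not know whether it vanishes for some values of $h$.
\end{remark}

\end{document}
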